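\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Roots}{\mathcal{R}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\title{The second-order term in the maximum number of $k$-powers in a finite word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The second-order term in the maximum number of $k$-powers}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-power} consists of $k$ consecutive copies of a non-empty word.
The largest number $N(n,k)$ of different $k$-power factors in a word of length $n$ is known to fall short of $\frac{n}{k-1}$ by at least $\Omega(\log n)$ and at most $O(\sqrt n)$.
We find the order of this difference for every fixed $k$.
It is $\Theta(\sqrt n)$ for $k=2$ and $\Theta(\log n)$ for $k\ge4$.
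For $k=3$ it oscillates: it is $\Theta(\log n)$ for infinitely many $n$, it is $\Theta(\log^2 n/\log\log n)$ for almost all $n$, and it always lies between these two orders.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. A \emph{$k$-power} is a word $u^k=uu\cdots u$ made of $k$ copies of a non-empty word $u$; for $k=2$ and $k=3$ one speaks of \emph{squares} and \emph{cubes}. We write $N_k(w)$ for the number of different $k$-powers that are factors of a word $w$, and $N(n,k)$ for the maximum of $N_k(w)$ over all words of length $n$, on any alphabet.

The study of $N(n,2)$ goes back to Fraenkel and Simpson~\cite{FS}. Their construction and the upper bound of Brlek and Li~\cite{BL} give
$$n-O(\sqrt n)\le N(n,2)\le n-1.$$
After work on higher exponents in~\cite{KRRW,Li}, Li, Pachocki and Radoszewski~\cite{LPR} extended both inequalities to all $k\ge2$:
\begin{equation}\label{eq:LPR}
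\frac{n}{k-1}-O(\sqrt n)\le N(n,k)\le\frac{n-1}{k-1}.
\end{equation}
Brlek and Li~\cite{BL2} then obtained $N(n,2)\le n-\Omega(\log n)$ and conjectured that
$$N(n,2)\le\left\lceil n+1-\sqrt n-\log_2\sqrt n\right\rceil.$$
The strongest upper bound that we know of is due to Tomita, Guo and I~\cite{TGI}. For fixed $k$ it yields
$$N(n,k)\le\frac{n-\log_2n+O(\log\log n)}{k-1}.$$
Thus, for each $k$, the second-order term was only known to lie between $\log n$ and $\sqrt n$.

We close this gap for all $k$. For squares we improve the upper bound, for $k\ge4$ the lower bound, and for cubes both.

\begin{theorem}\label{th:main}
We have
$$N(n,2)=n-\Theta(\sqrt n),$$
with $N(n,2)\le n-\frac16\sqrt n$ for all $n\ge1$. For every fixed $k\ge4$, we have
$$N(n,k)=\frac{n}{k-1}-\Theta(\log n).$$
\end{theorem}

For cubes the answer depends on the arithmetic of $n$.

\begin{theorem}\label{th:main2}
We have
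$$\frac n2-O\left(\frac{\log^2n}{\log\log n}\right)\le N(n,3)\le\frac n2-\Omega(\log n).$$
Both bounds are tight: the difference $\frac n2-N(n,3)$ is $\Theta(\log n)$ on an infinite set of integers $n$, and $\Theta(\log^2n/\log\log n)$ on a set of density $1$.
\end{theorem}

Theorem~\ref{th:main} confirms the order of magnitude in the conjecture of Brlek and Li. It does not give their constant, so the exact conjecture remains open.

Our upper bounds start from the count of circuits in Rauzy graphs developed in~\cite{BL,LPR,Lie,BL2,TGI}. The main new step is Proposition~\ref{structure}, which describes the words whose closed walk is a linear combination of shorter circuits. Our lower bounds extend the construction of~\cite{LPR} to products of Christoffel words.

\section{Preliminaries}

Logarithms are binary unless a base is shown, and $\phi=(1+\sqrt5)/2$. The length of a word $w$ is $|w|$. For a non-empty word $u$, let $u^\Z$ be the bi-infinite word $\cdots uuu\cdots$ in which a copy of $u$ starts at position $0$. The factor of a word $U$ at positions $i,\dots,j-1$ is written $U[i,j)$. An integer $p\ge1$ is a \emph{period} of $U$ if $U[i]=U[i+p]$ whenever both letters exist.

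The words $xy$ and $yx$ are \emph{conjugate}, which we write as $xy\sim yx$. A non-empty word is \emph{primitive} if it is not a power of a shorter word. Every non-empty word is a power of a unique primitive word, its \emph{primitive root}. A primitive word $u$ has $|u|$ different conjugates. They contain each letter equally often, so any two of them already differ within their first $|u|-1$ letters.

By an \emph{order} we mean a total order $\prec$ on the alphabet, extended lexicographically to words. The least conjugate of a primitive word is its \emph{Lyndon conjugate} for $\prec$. It is smaller than all its non-empty proper suffixes. Hence it is \emph{unbordered}: none of these suffixes is also a prefix. See~\cite{Lothaire} for these facts.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{FW}
If a word of length at least $p+p'-\gcd(p,p')$ has periods $p$ and $p'$, then it has period $\gcd(p,p')$.
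\end{lemma}

In particular, if $u$ and $v$ are primitive and not conjugate, then every common factor of $u^\Z$ and $v^\Z$ is shorter than $|u|+|v|$.

We say that two non-empty words $a,b$ \emph{$\tau$-commute} if $ab$ and $ba$ agree except possibly in their last $\tau$ letters.

\section{Circuits in Rauzy graphs}\label{sec:rauzy}

This section puts the counting method of~\cite{BL,LPR,BL2,TGI} in the form that we need, with proofs. Unlike those papers, we index a graph by the length of its edges.

For $\ell\ge1$, the \emph{de Bruijn graph} $B_\ell$ has the words of length $\ell-1$ as vertices and the words of length $\ell$ as edges; each edge leads from its prefix to its suffix. A walk with $m$ edges spells a word of length $m+\ell-1$. The \emph{Rauzy graph} $\Gamma_\ell(w)$ is the subgraph of $B_\ell$ formed by the factors of $w$.

Consider a closed walk of length $m\ge1$ in $B_\ell$, and let $y$ be formed by the first letters of its edges. Then these edges are $y^\Z[i,i+\ell)$ for $0\le i<m$, so all vertices and edges of the walk have period $m$. We denote the walk by $C_\ell(y)$. The same symbol stands for the sum of its edges, in the rational vector space whose basis is the set of words of length $\ell$. This vector is unchanged by conjugating $y$, and $C_\ell(y^j)=jC_\ell(y)$.

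A closed walk of length $m$ is \emph{elementary} if it has $m$ different vertices. Any walk that uses only edges of an elementary closed walk must follow it. If $u$ is primitive and $|u|\le\ell$, then $C_\ell(u)$ is elementary, and we call it a \emph{short circuit}; these are the quasi-small circuits of~\cite{Lie}.

Let $C_\ell(u)$ be a short circuit, let $h=\ell-|u|$, and let $\bar u$ be the Lyndon conjugate of $u$ for an order $\prec$. The \emph{$\prec$-core} of $C_\ell(u)$ is the walk that spells $\bar u^\Z[-h,\ell)$. It has $h+1$ edges, each containing $\bar u$ as a factor. Its last edge begins with $\bar u$ and is the least edge of $C_\ell(u)$. A \emph{core} is a $\prec$-core for some order $\prec$.

\begin{lemma}\label{core}
Let $C_\ell(u)$ be a short circuit.
\begin{enumerate}[(i)]
\item If $v$ is primitive, $|v|\le|u|$ and $v\not\sim u$, then no edge of a core of $C_\ell(u)$ lies on $C_\ell(v)$. Consequently, the short circuits of $B_\ell$ are linearly independent.
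\item If a closed walk $C_\ell(y)$ with $|y|\le\ell$, repeated indefinitely, contains a core of $C_\ell(u)$ as a subwalk, then $y$ is a power of a conjugate of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $\bar u$ is a factor of $v^\Z$. As $\bar u$ is unbordered, this forces $|v|=|u|$ and $v\sim u$. In a non-trivial linear relation between short circuits, a core edge of a longest circuit therefore could not cancel.

(ii) Put $U=\bar u^\Z$ and $m=|y|$. The word $U[-h,\ell)$ is a factor of $y^\Z$, so it has period $m$, and $m\ge|u|$. Let $d=m\bmod|u|$; then $d\le m-|u|\le h$. For $-d\le x<0$, both $x$ and $x+m$ belong to $[-h,\ell)$, so $U[x]=U[x+m]=U[x+d]$. Thus the suffix of $\bar u$ of length $d$ is also a prefix, and $d=0$. Now $y$ is conjugate to $U[0,m)$, which is a power of $\bar u$.
\qed\end{proof}

Let us fix a non-empty word $w$, an exponent $k\ge2$ and an integer
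$$D\ge|w|-(k-1)N_k(w).$$
A \emph{root of $w$} is a primitive word all of whose conjugates are factors of $w$. We identify conjugate roots and denote the set of roots by $\Roots$. For $u\in\Roots$, let $\lambda(u)\ge|u|$ be the largest $\ell$ such that all factors of $u^\Z$ of length $\ell$ occur in $w$. Let $\kappa(u)$ be the number of $k$-power factors of $w$ whose primitive root is conjugate to $u$, so that $N_k(w)=\sum_{u\in\Roots}\kappa(u)$. Finally, put
$$\delta(u)=\lambda(u)-|u|+1-(k-1)\kappa(u).$$

\begin{lemma}\label{loss}
Every $u\in\Roots$ satisfies $\delta(u)\ge1$ and
$$\kappa(u)\le\lambda(u)/k\le|u|+\delta(u)-1\le|u|\,\delta(u).$$
If $k=3$ and $\kappa(u)\ge1$, then moreover $\bigl|\kappa(u)-|u|\bigr|<\delta(u)$.
\end{lemma}
\begin{proof}
For a conjugate $v$ of $u$, let $m(v)\ge1$ be the largest exponent such that $v^{m(v)}$ occurs in $w$. Then $\kappa(u)=\sum_v\lfloor m(v)/k\rfloor$. Some word $u^\Z[x,x+\lambda(u)+1)$ does not occur in $w$. So for $0\le i<|u|$, the conjugate $v$ starting at position $x-i$ satisfies $m(v)\le\lfloor(\lambda(u)+i)/|u|\rfloor$. Summing over $i$ gives $\sum_vm(v)\le\lambda(u)$. Hence $k\kappa(u)\le\lambda(u)$, which implies $\delta(u)\ge\lambda(u)/k-|u|+1$. We also get
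\begin{equation}\label{eq:loss}
\delta(u)\ge1+\sum_v\bigl(m(v)-1-(k-1)\lfloor m(v)/k\rfloor\bigr),
\end{equation}
where every summand is non-negative. This proves the first assertion.

If $k=3$ and $\kappa(u)\ge1$, then $m(v)\ge2$ for all $v$. Each $v$ then contributes at least $1$ to $\kappa(u)$ or to the sum in~\eqref{eq:loss}, so $|u|\le\kappa(u)+\delta(u)-1$.
\qed\end{proof}

The integers $\ell\in\{1,\dots,|w|\}$ are called \emph{levels}. Let $Z_\ell$ be the cycle space of $\Gamma_\ell(w)$, that is, the space of weightings of its edges with equal inflow and outflow at each vertex. A level $\ell$ is \emph{regular} if no root has length $\ell$ and $Z_\ell$ is spanned by the short circuits contained in $\Gamma_\ell(w)$.

\begin{lemma}\label{budget}
We have $\sum_{u\in\Roots}\delta(u)\le D$. There are at most $D$ roots and at most $D$ irregular levels, and $N_k(w)\le D\max_{u\in\Roots}|u|$.
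\end{lemma}
\begin{proof}
Let $n_\ell$ be the number of factors of $w$ of length $\ell$. Since $\Gamma_\ell(w)$ is weakly connected, $\dim Z_\ell=n_\ell-n_{\ell-1}+1$, and these dimensions add up to $|w|$. The short circuits in $\Gamma_\ell(w)$ are the $C_\ell(u)$ with $u\in\Roots$ and $|u|\le\ell\le\lambda(u)$. Let $\rho_\ell$ be the codimension of their span in $Z_\ell$. By Lemma~\ref{core}(i), $|w|=\sum_u(\lambda(u)-|u|+1)+\sum_\ell\rho_\ell$, that is,
$$\sum_{u\in\Roots}\delta(u)+\sum_\ell\rho_\ell=|w|-(k-1)N_k(w)\le D.$$
All assertions now follow from Lemma~\ref{loss}.
\qed\end{proof}

\begin{lemma}\label{runs}
Let $q\in\Roots$. If $q^\Z$ has a factor of length $R$ with a period $d<|q|$, then $R\le(k+1)d+kD$.
\end{lemma}
\begin{proof}
We may assume $R\ge2d$. The prefix of length $R-d$ of this factor has two occurrences at distance $d$ in $q^\Z$, so $R-d<|q|-1$. Let $r$ be the primitive root of the prefix of length $d$. Every factor of $r^\Z$ of length $R-d+1$ occurs in $q^\Z$, hence in a conjugate of $q$, hence in $w$. Thus $r\in\Roots$, and $R-d+1\le\lambda(r)\le k(d+D)$ by Lemmas~\ref{loss} and~\ref{budget}.
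\qed\end{proof}

\section{Closed walks spanned by short circuits}

If $q$ is a root and $\ell<|q|$ is regular, then $C_\ell(q)$ is a linear combination of short circuits. We show here that this is a strong restriction on $q$ when $\ell$ is close to $|q|$. The word $w$ plays no role in this section. As in~\cite{CP,Runs}, the argument uses Lyndon conjugates for more than one order.

\begin{example}
The two basic kinds of relation are illustrated by
\begin{align*}
C_4(\mathtt{00101})&=C_4(\mathtt{001})+C_4(\mathtt{01}),\\
C_3(\mathtt{0011})&=C_3(\mathtt{001})+C_3(\mathtt{011})-C_3(\mathtt{01}).
\end{align*}
The first walk visits $\mathtt{010}$ twice, and its word is $ab$ with $a=\mathtt{001}$, $b=\mathtt{01}$. The second is elementary, and its word is $a^2b^2$ with $a=\zero$, $b=\one$. In both cases $a$ and $b$ $2$-commute.
\end{example}

Throughout the section, $q$ is a primitive word of length $p=\ell+t$, where $\ell,t\ge1$. We write $C$ for $C_\ell$, and put $Q=q^\Z$ and $E_x=Q[x,x+\ell)$.

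\begin{lemma}\label{one}
Assume that $C(q)$ is elementary. Let $u$ be a primitive word with $h=\ell-|u|\ge t$, and assume that all cores of $C(u)$ lie on $C(q)$. Then there are integers $m,e$ with the following properties.
\begin{enumerate}[(a)]
\item $m<e<m+p-h$, and $Q[m-h,e+h)$ has period $h+t$.
\item For every order, the least edge of $C(q)$ is $E_x$ for some $x$ with $m-t<x\le e$.
\item For some order $\prec$, the least edge of $C(q)$ is $E_m$ and the $\prec$-core of $C(u)$ contains $E_x$ for all $x$ with $m+t\le x\le m+h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the common edges of $C(q)$ and $C(u)$ form one path. Since $p>|u|$, some edge of $C(q)$ is not on $C(u)$. So a fixed core extends to a maximal path $P=E_s\cdots E_e$ of common edges. Its $e-s+2$ vertices are different and lie on $C(u)$, whence $e-s\le|u|-2$.

Suppose that a common edge $f$ is outside $P$. Write the walks $C(q)$ and $C(u)$ as $P\alpha f\beta$ and $P\alpha'f\beta'$. The closed walks $P\alpha f\beta'$ and $P\alpha'f\beta$ have total length $p+|u|\le2\ell$, so one of them has length at most $\ell$. It contains a core, so all its edges are on $C(u)$ by Lemma~\ref{core}(ii). Then $P\alpha f$ or $f\beta P$ consists of common edges, contrary to the maximality of $P$.

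Put $d=h+t=p-|u|$. The word $Q[s,e+\ell)$ spelled by $P$ has period $|u|$. The next letter of $Q$ breaks this period, because $E_{e+1}$ is not on $C(u)$. As $Q[x+|u|]=Q[x-d]$, we obtain
\begin{equation}\label{eq:run}
Q[x-d]=Q[x]\quad(s\le x<e+h),\qquad Q[e+h-d]\ne Q[e+h].
\end{equation}

Take any order $\prec$. Its core lies in $P$, so it is $E_{c-h}\cdots E_c$ with $s+h\le c\le e$. Let $E_\mu$ be the least edge of $C(q)$, with $\mu$ chosen in $[c-d,c+|u|)$, an interval of length $p$. If $c<x<c+|u|$, then $E_x$ begins with a non-empty proper suffix of $\bar u$, so $E_x\succ E_c$. If $s\le x<c$, then $E_x$ is an edge of $C(u)$ other than its least edge, so again $E_x\succ E_c$. Therefore
\begin{equation}\label{eq:least}
\mu=c\qquad\text{or}\qquad s-t\le c-d\le\mu<s.
\end{equation}

Now choose an order with $Q[e+h-d]\prec Q[e+h]$, and let $m$ be the corresponding value of $\mu$. By~\eqref{eq:run}, the edges $E_{c-d}$ and $E_c$ first differ at offset $e+h-c\le e-s<\ell$, and $E_{c-d}\prec E_c$. So $m\ne c$, and~\eqref{eq:least} gives
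$$m<s\le c-h\le m+t.$$
This proves (c). It also gives $e-m\le|u|-2+t<p-h$ and $s-d\le m-h$, so (a) follows from~\eqref{eq:run}. Finally, (b) follows from~\eqref{eq:least}, since $s-t>m-t$.
\qed\end{proof}

\begin{proposition}\label{structure}
Suppose that $C(q)$ is a linear combination of short circuits of length at most $\ell-3t$. Then $q\sim a^ib^j$ for some integers $i,j\ge1$ and some words $a,b$ that $2t$-commute.
\end{proposition}
\begin{proof}
If $C(q)$ is not elementary, then two conjugates $ab$ and $ba$ of $q$, with $a,b$ non-empty, agree in their first $\ell-1\ge p-2t$ letters, and we are done. Assume from now on that $C(q)$ is elementary. Write
$$C(q)=c_1C(u_1)+c_2C(u_2)+\cdots$$
with non-zero coefficients and pairwise non-conjugate primitive words, where $\ell-3t\ge|u_1|\ge|u_2|\ge\cdots$. There are at least two terms, because $C(q)$ has more edges than $C(u_1)$.

\smallskip\noindent\emph{Step 1: the two longest circuits.}
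By Lemma~\ref{core}(i), a core edge of $C(u_1)$ has coefficient $c_1$ on the right-hand side. Hence $c_1=1$ and all cores of $C(u_1)$ lie on $C(q)$. Likewise, every core edge of $C(u_2)$ has coefficient $c_2$ in $C(q)-C(u_1)$, so $c_2=\pm1$. If $c_2=-1$, then a core of $C(u_2)$ lies on $C(u_1)$, contrary to Lemma~\ref{core}(ii). So $c_2=1$. Thus all cores of $C(u_2)$ lie on $C(q)$, and they share no edge with $C(u_1)$.

\smallskip\noindent\emph{Step 2: two periodic factors cover $q$.}
For $i=1,2$, put $h_i=\ell-|u_i|\ge3t$ and $d_i=h_i+t$, and let $m_i,e_i$ be given by Lemma~\ref{one} for $u_i$. Let $\{i,j\}=\{1,2\}$. By (c) for $u_j$ and (b) for $u_i$, there is an integer $A_i$ with
$$m_j\equiv m_i+A_i\pmod p,\qquad -t<A_i\le e_i-m_i.$$
If $A_i\le0$, then by (c) the edge $E_{m_i+t}=E_{m_j+t-A_i}$ lies in a core of $C(u_i)$ and in a core of $C(u_j)$, contrary to Step~1. Hence $0<A_i<p-h_i$. It follows that $A_1+A_2=p$ and $A_i>h_j$. After shifting $m_2,e_2$ by a multiple of $p$, we have $m_2=m_1+A_1$.

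Put $g=h_1+h_2$ and
$$T_i=Q[m_i-h_i,\,m_i+A_i+h_i),\qquad V_i=Q[m_i-h_i,\,m_i+h_j).$$
The word $T_i$ has period $d_i$ by (a). It is longer than $g=|V_1|=|V_2|$, begins with $V_i$ and ends with $V_j$. We now work in $B_{g+1}$. There $T_i$ is spelled by a walk $W_i$ from $V_i$ to $V_j$, and $W_1W_2$ is the closed walk $C_{g+1}(q)$ started at position $m_1-h_1$.

Let $y_i$ be the primitive root of the prefix of $T_i$ of length $d_i$. As $d_i\le g$, the walk $W_i$ follows the short circuit $Y_i=C_{g+1}(y_i)$. We have $y_1\not\sim y_2$, since otherwise $q$ would be conjugate to a power of the shorter word $y_1$. The vertex $V_1$ lies on both circuits, so Lemma~\ref{FW} gives
$$|y_1|+|y_2|>g=d_1+d_2-2t.$$
Since $d_i\ge4t$, this excludes $|y_i|\le d_i/2$. Therefore $|y_i|=d_i$ for $i=1,2$.

\smallskip\noindent\emph{Step 3: a common base point.}
We claim that $W_1W_2$, which starts at $V_1$, makes a whole number of turns around $Y_1$ and then a whole number of turns around $Y_2$. This is clear if $V_1=V_2$. Otherwise write $Y_i=\alpha_i\beta_i$, where the path $\alpha_i$ leads from $V_1$ to $V_2$ and $\beta_i$ leads back. Then
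$$W_1W_2=(\alpha_1\beta_1)^{r}\,(\alpha_1\beta_2)\,(\alpha_2\beta_2)^{r'}$$
for some $r,r'\ge0$. The closed walks $\alpha_1\beta_2$ and $\alpha_2\beta_1$ have total length $g+2t$. If one of them had length at most $2t$, then $V_1$ would have a period at most $2t$ as well as the period $d_1$. As $|V_1|\ge d_1+2t$, Lemma~\ref{FW} would contradict the primitivity of $y_1$. So both walks are shorter than $g$, and each is a positive multiple of a short circuit. Their sum is $Y_1+Y_2$. By linear independence, $\alpha_1\beta_2$ is $Y_1$ or $Y_2$, which proves the claim.

Reading first letters of edges, we get $q\sim a^ib^j$, where $a$ and $b$ are the prefixes of $V_1$ of lengths $d_1$ and $d_2$. Both exponents are positive, because $q$ is primitive and $d_1,d_2<p$. The word $V_1$ is a prefix of $aV_1$ and of $bV_1$, hence of $abV_1$ and of $baV_1$. So $ab$ and $ba$ agree in their first $g=|ab|-2t$ letters.
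\qed\end{proof}

\section{Upper bounds for $N(n,k)$}

We return to $w$, $k$ and $D$ as fixed in Section~\ref{sec:rauzy}. The plan is to show first that every long root is close in length to a root of the form $a^ib^j$, and then to run the Euclidean algorithm on $a$ and $b$, as in the usual proof of Lemma~\ref{FW}. For squares the lengths must be $O(D)$ from the start. For cubes they must obey the Fibonacci recurrence until they drop to $O(D)$.

Let $q\in\Roots$. We call $(a,b)$ a \emph{$\tau$-pair} of $q$ if $a$ and $b$ $\tau$-commute and some conjugate of $q$ is a product of copies of $a$ and $b$ in which both appear. Then $ab\ne ba$, because $q$ is primitive. The root $q$ is \emph{$\tau$-simple} if it has a $\tau$-pair for which the product is $a^ib^j$. Both notions are symmetric in $a$ and $b$.

\begin{lemma}\label{gap}
For every root $q_0$ with $|q_0|>4D$, there are an integer $t\in[1,D]$ and a $2t$-simple root $q$ such that $|q|\le|q_0|\le|q|+4(D-t)$.
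\end{lemma}
\begin{proof}
We build a sequence of roots $q_0,q_1,\dots$ of decreasing lengths. Given $q_r$, let $\ell_r$ be the largest regular level below $|q_r|$, or $0$ if there is none, and put $t_r=|q_r|-\ell_r$. If some root has length in $(\ell_r-3t_r,\ell_r]$, take it as $q_{r+1}$; then $|q_r|-|q_{r+1}|<4t_r$. Otherwise stop, and put $q=q_r$, $\ell=\ell_r$, $t=t_r$.

The intervals $(\ell_r,|q_r|]$ are disjoint and consist of irregular levels, so $\sum_rt_r\le D$. Hence $|q_0|-|q|\le4(D-t)$. In particular $|q|>4t$, so $\ell>0$ and $\ell$ is regular. The vector $C_\ell(q)$ belongs to $Z_\ell$. It is therefore a combination of short circuits $C_\ell(u)$ with $u\in\Roots$, and $|u|\le\ell-3t$ by the stopping rule. Proposition~\ref{structure} applies.
\qed\end{proof}

\begin{lemma}\label{pairs}
Let $(a,b)$ be a $\tau$-pair of a root $q$, and put $H=kD+\tau$.
\begin{enumerate}[(i)]
\item If the product has $i\ge1$ consecutive copies of $a$, then $i|a|+|b|\le k|a|+H$.
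\item If $|a|\le|b|$ and $|b|\ge\tau$, then $b=ab'$, where $(a,b')$ is a $\tau$-pair of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be the longest common prefix of $ab$ and $ba$, so $|z|\ge|a|+|b|-\tau$.

(i) Both $z$ and $az$ are prefixes of $aba$, so $z$ is a prefix of $az$. Similarly $z$ is a prefix of $bz$. Hence $z$ is a prefix of every infinite product of copies of $a$ and $b$. It follows that $a^iz$ is a factor of $q^\Z$ with period $|a|<|q|$, and Lemma~\ref{runs} gives the inequality.

(ii) Here $|z|\ge|a|$, so $b=ab'$, and $b'$ is non-empty because $a\ne b$. Removing the prefix $a$ from $ab$ and $ba$ leaves $ab'$ and $b'a$.
\qed\end{proof}

\begin{theorem}[Upper Bound for Squares]\label{squares}
Every non-empty word $w$ satisfies $N_2(w)\le|w|-\sqrt{|w|/29}$.
\end{theorem}
\begin{proof}
Take $k=2$ and $D=|w|-N_2(w)$. We show that every root $q_0$ has length at most $28D$. We may assume $|q_0|>4D$. Let $t$ and $q\sim a^ib^j$ be given by Lemma~\ref{gap}, with $|a|\le|b|$, and put $H=2D+2t$. By Lemma~\ref{pairs}(i),
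$$i|a|+|b|\le2|a|+H,\qquad j|b|+|a|\le2|b|+H.$$
Hence $|b|\le|a|+H$ and $|q|\le|a|+|b|+2H$.

We claim that $|a|\le2H$. This is clear if $|b|<2t$. Otherwise Lemma~\ref{pairs}(ii) gives a $2t$-pair $(b',a)$ with $|b'|=|b|-|a|\le H$, and Lemma~\ref{pairs}(i) for this pair gives $|a|\le|b'|+H\le2H$.

Thus $|q|\le7H$, and $|q_0|\le7H+4(D-t)=18D+10t\le28D$. By Lemma~\ref{budget}, $|w|=N_2(w)+D\le28D^2+D\le29D^2$.
\qed\end{proof}

The next bound is known, with a better constant~\cite{TGI}. We include a short proof for completeness.

\begin{lemma}\label{logbound}
For every fixed $k\ge2$, we have $N(n,k)\le\frac{n}{k-1}-\Omega(\log n)$.
\end{lemma}
\begin{proof}
Take $D=|w|-(k-1)N_k(w)$. If $q$ is a root with $|q|>D$, then some level $\ell\in[|q|-D,|q|)$ is regular. Since $C_\ell(q)$ is a non-zero element of $Z_\ell$, some root $u$ satisfies $|u|\le\ell\le\lambda(u)\le k(|u|+D)$. Thus $|u|<|q|$ and $|q|+3D\le k(|u|+3D)$. There are at most $D$ roots, so all of them have length at most $4Dk^{D-1}$. Lemma~\ref{budget} now gives $|w|\le4D^2k^D$.
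\qed\end{proof}

\begin{theorem}[Upper Bound for Cubes]\label{cubes}
All but $O(n^{3/4})$ of the positive integers $m\le n$ satisfy
$$N(m,3)<\frac m2-\frac{\log^2n}{200\log\log n}.$$
\end{theorem}
\begin{proof}
Let $n$ be sufficiently large, and put
$$D=\left\lfloor\frac{\log^2n}{100\log\log n}\right\rfloor,\qquad\tau=10D,\qquad H=3D+\tau,\qquad K=49H^2.$$
Let $k=3$, and let $w$ be a word with $1\le|w|\le n$ and $|w|-2N_3(w)\le D$. We must show that $|w|$ can take only $O(n^{3/4})$ values. All estimates below are uniform in $w$.

For integers $x,y\ge0$, define
$$\nu(x,y)=|x^2+xy-y^2|=|x-y/\phi|\,(x+\phi y).$$
Then $\nu(y,x+y)=\nu(x,y)$. Write $\|\cdot\|$ for the distance to the nearest integer. For $y\ge1$ we have $\nu(x,y)\ge1$, and hence $\|y/\phi\|\ge1/(3y)$. Call a positive integer $g$ \emph{golden} if $\|g/\phi\|\le K/g$. Golden integers $g<g'$ satisfy $\|(g'-g)/\phi\|\le2K/g$, so
\begin{equation}\label{eq:sep}
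g'-g\ge g/(6K).
\end{equation}
In particular, there are $O(K\log n)=O(\log^5n)$ golden integers up to $n$.

\smallskip\noindent\emph{Step 1: if $(a,b)$ is a $\tau$-pair of a root and $|a|\le|b|$, then $\nu(|a|,|b|)\le K$.}
We use induction on $|a|+|b|$. Lemma~\ref{pairs}(i) gives $|b|\le2|a|+H$. If $|a|\le3H$, then $\nu(|a|,|b|)\le|b|^2\le K$. Otherwise Lemma~\ref{pairs}(ii) gives a $\tau$-pair $(a,b')$ with $b=ab'$. If $|b'|\ge|a|$, a second application gives a $\tau$-pair $(a,b'')$ with $|b''|=|b|-2|a|\le H$. Then $|a|\le2|b''|+H\le3H$ by Lemma~\ref{pairs}(i), a contradiction. So $|b'|<|a|$, and $\nu(|a|,|b|)=\nu(|b'|,|a|)\le K$.

\smallskip\noindent\emph{Step 2: every $\tau$-simple root $q$ with $|q|\ge n^{1/5}$ has a $\tau$-pair $(a,b)$ with}
\begin{equation}\label{eq:parent}
q\sim ab,\qquad|a|<|b|,\qquad\bigl||b|-|q|/\phi\bigr|\le K/|q|.
\end{equation}
\emph{In particular, $|q|$ is golden.}
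Write $q\sim a^ib^j$ for a $\tau$-pair with $|a|\le|b|$. By Lemma~\ref{pairs}(i),
$$i|a|+|b|\le3|a|+H,\qquad j|b|+|a|\le3|b|+H.$$
These inequalities give $|q|\le6|a|+4H$, so $H$ and $K$ are $o(|a|)$. By Step~1, $|b|=(\phi+o(1))|a|$, and the same inequalities now force $i=1$ and $j\le2$. If $j=2$, replace $(a,b)$ by $(b,ba)$, which is also a $\tau$-pair. In either case we reach $q\sim ab$ with $|a|<|b|$. Finally $\nu(|b|,|q|)=\nu(|a|,|b|)\le K$, which gives~\eqref{eq:parent}.

\smallskip
Call a root \emph{large} if its length is at least $n^{1/4}$.

\smallskip\noindent\emph{Step 3: every large root is $\tau$-simple.}
By Lemma~\ref{gap} and Step~2, every root of length at least $2n^{1/5}$ has its length in $[g,g+4D]$, for some golden $g\ge n^{1/5}$ that is itself the length of a root. Take such a $g$ for a large root $q$. Choose a regular level $\ell\in[g-D,g)$, and put $t=|q|-\ell\le5D$. A root with length in $(\ell-3t,\ell]$ would yield a golden integer in $(g-20D,g)$, contrary to~\eqref{eq:sep}. So Proposition~\ref{structure} applies to $q$, and $2t\le\tau$.

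\smallskip
For each large root $q$, fix a pair as in~\eqref{eq:parent} and put $\pi(q)=b$. Let $\Roots^+$ be the set of roots $u$ with $\kappa(u)\ge1$.

\smallskip\noindent\emph{Step 4: $\pi$ is an injection from the large roots into $\Roots^+$.}
As in the proof of Lemma~\ref{pairs}, $q^\Z$ has a factor $bz$ with period $|b|$ and $|z|\ge|q|-\tau$. So all factors of $b^\Z$ of length $|q|-\tau$ occur in conjugates of $q$, and hence in $w$. The primitive root $r$ of $b$ is therefore a root of $w$, and
$$1.6\,|b|<|q|-\tau\le\lambda(r)\le3(|r|+D).$$
This forces $|r|>|b|/2$, so $r=b$. Also $\lambda(b)-|b|>D\ge\delta(b)$, so $\kappa(b)\ge1$.

Suppose that large roots $q\sim ab$ and $\hat q\sim\hat a\hat b$ satisfy $b\sim\hat b$. By~\eqref{eq:parent}, both $|q|$ and $|\hat q|$ equal the integer nearest to $\phi|b|$. Hence $a$ and $\hat a$ have the same length $d$. Put $U=b^\Z$, write $\hat b=U[x,x+|b|)$, and let
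$$S=\{y\in\Z\mid U[y]\ne U[y+d]\}.$$
By Lemma~\ref{pairs}(ii), $U[0,|b|)=ab'$ and $U[d,d+|b|)=b'a$ for a $\tau$-pair $(a,b')$. So $S$ is non-empty and contained in $[-\tau,0)+|b|\Z$. For the same reason it is contained in $[x-\tau,x)+|b|\Z$. We may thus take $|x|<\tau$, and by symmetry $0\le x<\tau$. Then $S$ avoids $[0,x)$, so $U[0,x)=U[|b|+d,|b|+d+x)$. Hence the words $ba=U[0,|b|+d)$ and $\hat b\hat a=U[x,x+|b|+d)$ are conjugate, that is, $q\sim\hat q$.

\smallskip\noindent\emph{Step 5: counting lengths.}
By Lemmas~\ref{loss} and~\ref{budget},
$$|w|=2N_3(w)+O(D)=2\sum_{u\in\Roots^+}|u|+O(D).$$
By Step~4, the large elements of $\Roots^+$ split into disjoint sequences of the form $q,\pi(q),\pi^2(q),\dots$, each continued for as long as its terms are large. By~\eqref{eq:parent}, $|\pi^i(q)|=|q|\phi^{-i}+O(1)$. So the lengths in the sequence starting at $q$ add up to $\phi^2|q|+O(n^{1/4})$.

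If $|q|\ge\sqrt n$, this sequence has at least $\frac14\log n$ terms, since $\pi$ divides lengths by less than $2$. There are at most $D$ roots, hence at most $4D/\log n$ such sequences. All other elements of $\Roots^+$ are shorter than $\sqrt n$. Consequently
$$|w|=2\phi^2\Sigma+O(D\sqrt n),$$
where $\Sigma$ is a sum of at most $4D/\log n$ golden integers not exceeding $n$. The number of such sums is at most
$$(\log^6n)^{4D/\log n}\le n^{0.24}.$$
So $|w|$ takes $O(Dn^{0.74})=O(n^{3/4})$ values.
\qed\end{proof}

\section{Lower bounds for $N(n,k)$}

We now construct, for $k\ge3$, words whose $k$-powers come from very few roots. They are essentially products of Christoffel words in decreasing order, a family known from digital convexity~\cite{BLPR}.

The \emph{Christoffel pairs} are obtained from $(\zero,\one)$ by repeatedly replacing $(u,v)$ with $(u,uv)$ or $(uv,v)$; see~\cite{BLRS}. Let $v^-$ be $v$ without its last letter, and ${}^-u$ be $u$ without its first letter. We write $|u|_c$ for the number of letters $c$ in $u$. The following properties are classical.

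\begin{lemma}\label{christoffel}
If $(u,v)$ is a Christoffel pair, then $v^-$ is a prefix of $uuu\cdots$, the word ${}^-u$ is a suffix of $\cdots vvv$, and $|u|_\zero|v|_\one-|u|_\one|v|_\zero=1$.
\end{lemma}
\begin{proof}
The first property says that $v^-$ is a prefix of $uv^-$, and it holds for $(\zero,\one)$. If it holds for $(u,v)$, then $uv^-$ is a prefix of $uuv^-$ and $v^-$ is a prefix of $uvv^-$. So it holds for $(u,uv)$ and $(uv,v)$. The second property is symmetric, and both replacements preserve the determinant.
\qed\end{proof}

A \emph{$k$-chain} is a sequence of words $z_1,\dots,z_m$, with $m\ge2$, in which each $(z_i,z_{i+1})$ is a Christoffel pair and $1/k\le|z_{i+1}|/|z_i|\le k$. The \emph{word of the chain} is
$$w=({}^-z_m)\;z_m^{k-1}\,z_{m-1}^{k-1}\cdots z_1^{k-1}\;z_1^-.$$

\begin{lemma}\label{chain}
Let $w$ be the word of a $k$-chain $z_1,\dots,z_m$, and let $L=\sum_i|z_i|$. Then $|w|=(k-1)L+|z_1|+|z_m|-2$ and $N_k(w)\ge L-m$.
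\end{lemma}
\begin{proof}
The length is immediate. We show by induction that the block $z_i^{k-1}$ is followed in $w$ by $z_i^-$. This holds for $i=1$. If it holds for $i$, then the block $z_{i+1}^{k-1}$ is followed by $z_i^{k-1}z_i^-$. The latter is the prefix of $z_iz_i\cdots$ of length $k|z_i|-1\ge|z_{i+1}|-1$, so it begins with $z_{i+1}^-$ by Lemma~\ref{christoffel}. A symmetric induction, starting from $i=m$, shows that the block $z_i^{k-1}$ is preceded by ${}^-z_i$.

Thus $w$ contains $({}^-z_i)z_i^{k-1}z_i^-$, which has period $|z_i|$ and length $(k+1)|z_i|-2$. By the determinant identity, $|z_i|_\zero$ and $|z_i|_\one$ are coprime, so $z_i$ is primitive. The factor therefore contains the $k$-powers of $|z_i|-1$ different conjugates of $z_i$. By the same identity, the proportion of letters $\one$ in $z_i$ increases strictly with $i$, so no $k$-power is counted twice.
\qed\end{proof}

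It remains to find chains with large total length and few terms. Start with a Christoffel pair, and name its words $f_1,f_2$ so that their lengths satisfy $G_1\le G_2$; assume that $G_2\le2G_1$. For $i=1,\dots,m-2$, the words $f_i$ and $f_{i+1}$ are neighbours in the current sequence. Insert between them their concatenation $f_{i+2}$, taken in the order in which they stand. We call the result a \emph{Fibonacci chain}.

Its ends are $f_1$ and $f_2$. Its pairs of neighbours are $\{f_i,f_{i+2}\}$ for $1\le i\le m-2$, and $\{f_{m-1},f_m\}$. The lengths $G_i=|f_i|$ satisfy $G_{i+2}=G_i+G_{i+1}$. Hence $G_i\le G_{i+1}\le2G_i$ and $G_{i+2}\le3G_i$, so this is a $k$-chain for every $k\ge3$. Its total length is $L=G_{m+2}-G_2$. Below, $F_0=0$, $F_1=1$, $F_2=1,\dots$ are the Fibonacci numbers.

\begin{example}
With $f_1=\one$, $f_2=\zero$ and $m=5$ we get the chain $\zero$, $\mathtt{001}$, $\mathtt{00101}$, $\mathtt{01}$, $\one$. For $k=3$ its word is
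$$\mathtt{11}\;\mathtt{0101}\;\mathtt{0010100101}\;\mathtt{001001}\;\mathtt{00}.$$
It has length $24$ and contains one cube of length $6$, two of length $9$ and four of length $15$. This makes $L-m=7$ cubes.
\end{example}

\begin{theorem}[Lower Bounds]\label{lower}
The following estimates hold.
\begin{enumerate}[(a)]
\item If $k\ge3$, $m\ge2$ and $n=(k-1)(F_{m+2}-1)$, then $N(n,k)\ge\frac{n}{k-1}-\log_\phi n$.
\item If $k\ge4$ and $n\ge4(k-1)$, then $N(n,k)\ge\frac{n}{k-1}-2\log_\phi n-1$.
\item $N(n,3)\ge\frac n2-O(\log^2n/\log\log n)$.
\end{enumerate}
Binary words suffice in (a) and (b).
\end{theorem}
\begin{proof}
(a) The Fibonacci chain with $m$ terms built on $(\zero,\one)$ has $G_i=F_i$ and $L=F_{m+2}-1$. Its word has length $n$, and $\phi^m\le F_{m+2}\le n$. Apply Lemma~\ref{chain}.

(b) Put $M=\lfloor n/(k-1)\rfloor$, and choose $m\ge3$ with $F_{m+2}-1\le M<F_{m+3}-1$. Take the chain from (a). For each $i\le m-2$ we may insert between $f_i$ and $f_{i+2}$ their concatenation, of length $g_i=F_i+F_{i+2}\le4F_i$. Any set of these insertions leaves a $4$-chain.

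The missing length $M-L$ is at first less than $F_{m+1}<2g_{m-2}$. For $i=m-2,\dots,1$, make the $i$-th insertion if the missing length is at least $g_i$. Since $g_{i+1}\le2g_i$, the missing length is less than $g_i$ after step $i$, and less than $g_1=3$ at the end. The final chain has at most $2m-2$ terms and total length between $M-2$ and $M$. Its word has length at most $n$ and contains at least $M-2m$ different $k$-powers. Pad it to length $n$, and use $m\le\log_\phi n$.

(c) For $x\ge1$ and $m\ge2$, take the Fibonacci chain with $m$ terms built on the Christoffel pair $(\zero^x\one,\zero^{x-1}\one)$. Here $G_i=xF_i+F_{i-1}$. By Lemma~\ref{chain}, its word $w_{x,m}$ for $k=3$ satisfies
$$|w_{x,m}|=2xF_{m+2}+2F_{m+1}-3,\qquad N_3(w_{x,m})\ge\tfrac12|w_{x,m}|-m-x.$$

Put $X=\lceil\log n\rceil$. We fill the length $n$ with such words in rounds. Suppose that a length $r\ge|w_{X,2}|=6X+1$ remains. Choose the largest $m$ with $|w_{X,m}|\le r$, and then the largest $x$ with $|w_{x,m}|\le r$. We have $m=O(\log n)$. Also $x\le2X$, because $|w_{2X+1,m}|\ge|w_{X,m+1}|>r$. After $w_{x,m}$ is used, the remaining length is less than $2F_{m+2}\le r/X$.

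After $O(\log n/\log\log n)$ rounds, at most $6X$ letters remain. Write the chosen words on pairwise disjoint alphabets, concatenate them, and pad the result to length $n$. Cubes from different rounds are different. Each round, as well as the padding, loses $O(\log n)$ with respect to $n/2$.
\qed\end{proof}

\paragraph{\bf Note.}
Apart from its first $k-2$ letters, the word of the chain $\zero^m\one,\dots,\mathtt{001},\mathtt{01},\one$ is the word used in~\cite{LPR}. The lengths in that chain grow linearly, so it needs $\Theta(\sqrt n)$ terms. In a Fibonacci chain they grow geometrically, but the ratios of neighbouring lengths approach $\phi^2>2$, which rules out its use for squares.

\begin{proof}[of Theorem~\ref{th:main}]
For $k=2$, combine Theorem~\ref{squares} with the lower bound in~\eqref{eq:LPR}. For $k\ge4$, combine Lemma~\ref{logbound} with Theorem~\ref{lower}(b).
\qed\end{proof}

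\begin{proof}[of Theorem~\ref{th:main2}]
The two bounds are Theorem~\ref{lower}(c) and Lemma~\ref{logbound}. The upper one is tight for infinitely many $n$ by Theorem~\ref{lower}(a). The lower one is tight on a set of density $1$ by Theorem~\ref{cubes}, since $\log^2n/\log\log n$ is eventually increasing.
\qed\end{proof}

\end{document}
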